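\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathbb T}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\yo}{\mathbf y}
\newcommand{\as}{\mathbf a}
\newcommand{\fic}[2]{\{#1\,.\,#2\}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{A direct proof of the characterization theorem\\ for geometric logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem that a class of structures in Grothendieck toposes has a geometric axiomatization exactly when it is stable under inverse images and descends along jointly surjective families. The axioms are written down explicitly. Beyond the basic properties of sheaves, the proof uses only the classical fact that a left exact, cover-preserving functor extends to an inverse image functor.
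\end{abstract}

\section{Introduction}

In 2009, Caramello \cite{Char} showed that an isomorphism-closed class $\cS$ of structures in Grothendieck toposes consists of the models of some geometric theory precisely when:

(i) inverse image functors take members of $\cS$ to members of $\cS$;

(ii) a structure belongs to $\cS$ as soon as its inverse images along a set-indexed, jointly surjective family of geometric morphisms do.

\noindent From this she deduced a conjecture on infinitary first-order theories which Moerdijk had made in a 1989 letter to Makkai.

Her proof, the only one we know in the literature, takes place in the lattice of subtoposes of the classifying topos of the empty theory. Each member of $\cS$ gives a subtopos by the surjection-inclusion factorization, and one forms the union of these. The duality theorem between subtoposes and quotient theories \cite[Theorem 3.6]{Lat} turns the union into a theory. A lemma on local operators \cite[Lemma 2.1]{Char} then shows that the members of $\cS$ cover it. One could shorten this by quoting the fact that a conservative model is classified by a surjection \cite[Remark 9.2]{Lat}. That only moves the work: the fact is obtained there through the duality theorem, and its usual direct verification needs the syntactic site of a geometric theory, built on the infinitary deduction calculus.

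The proof below uses no lattice of subtoposes, no factorization of geometric morphisms, no local operators and no formal deduction, and it does not presuppose the existence of classifying toposes. We consider only a fixed set of sequents $\sigma_R$, one for each sieve $R$ on a category of Horn formulae. Those which hold throughout $\cS$ are the axioms, and their sieves already form a Grothendieck topology. For each of the others we pick a counterexample in $\cS$. These counterexamples are jointly surjective for a simple reason: two different elements of a sheaf agree on a sieve which does not cover, and the counterexample attached to that sieve tells them apart.

The plan of putting one universal structure into $\cS$ by (ii) and then moving it by (i) is Caramello's. Choosing one counterexample for each failed axiom is the familiar device from the proof of Birkhoff's variety theorem \cite{Bir}. Sites of Horn formulae and the translation of covers into sequents are standard; see \cite[D1.4, D3.1]{El}, \cite{BBC} and \cite[Chapter III]{CL}. For a single functor, the topology of sieves sent to epimorphic families and its relation to surjections are studied in \cite[Section 6]{Dense}. Our contribution is to combine these ideas so that the machinery listed above is no longer needed; we prove what we use of them.

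Section 2 sets up the sequents $\sigma_R$, Section 3 proves the theorem, and Section 4 recovers its consequences for first-order theories.

\section{Horn formulae and epimorphic families}

Throughout, `topos' means Grothendieck topos, and `left exact' means preserving finite limits. Signatures may be many-sorted; formulae are interpreted as in \cite[D1.2]{El}.

Recall that a family of arrows with common codomain in a topos is epimorphic when the union of their images is the whole codomain. Such families are stable under pullback and composition, and are preserved by inverse image functors. A family of geometric morphisms with common codomain is \emph{jointly surjective} when its inverse image functors are jointly faithful and jointly reflect isomorphisms. It is enough to check the first condition: jointly faithful functors jointly reflect monomorphisms and epimorphisms, and a monic epimorphism in a topos is invertible.

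For a small site $(\C,J)$, write $\yo:\C\to[\C^{\rm op},\Set]$ for the Yoneda embedding and $\as:[\C^{\rm op},\Set]\to\Sh(\C,J)$ for the associated sheaf functor. Both are left exact, and $\as$ is an inverse image functor. We shall need one classical result, which also underlies the standard construction of classifying toposes.

\begin{theorem}[{\cite[IV.4.9]{SGA}, \cite[VII.9]{MM}}]\label{ext}
Let $(\C,J)$ be a small site with finite limits and $\E$ a topos. If $F:\C\to\E$ is left exact and sends $J$-covering sieves to epimorphic families, then $F\cong p^*\as\yo$ for some geometric morphism $p:\E\to\Sh(\C,J)$.
\end{theorem}

All the syntax we need is contained in the following standard construction.

\begin{lemma}\label{horn}
For any signature $\Sigma$ there are a small category $\C$ with finite limits, a $\Sigma$-structure $G$ in $\C$, and a geometric sequent $\sigma_R$ for each sieve $R$ in $\C$, with the following property. Every $\Sigma$-structure $M$ in a topos $\E$ determines a left exact functor $F_M:\C\to\E$ such that

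{\rm (a)} $F_M(G)\cong M$;

{\rm (b)} $M$ satisfies $\sigma_R$ if and only if $F_M$ sends $R$ to an epimorphic family.
\end{lemma}

\begin{proof}
Call a sequent \emph{valid} if it holds in all $\Sigma$-structures in toposes. The objects of $\C$ are the formulae in context $\fic{\vec x}{\phi}$, up to renaming of variables, where $\phi$ is a Horn formula, that is, a finite conjunction of atomic formulae. An arrow $\fic{\vec y}{\psi}\to\fic{\vec x}{\phi}$ is given by a list $\vec t$ of terms in the context $\vec y$, with the sorts of $\vec x$, such that $\psi\vdash_{\vec y}\phi[\vec t/\vec x]$ is valid. Two lists give the same arrow if $\psi\vdash_{\vec y}\vec t=\vec t\,'$ is valid. These conditions say that in every $M$ the list induces a map $\den{\vec y\,.\,\psi}_M\to\den{\vec x\,.\,\phi}_M$, and that the two lists induce the same map. So substitution is a well-defined composition, and interpretation in $M$ is a functor $F_M:\C\to\E$.

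The terminal object of $\C$ is $\fic{[\,]}{\top}$. The product of $\fic{\vec x}{\phi}$ and $\fic{\vec x\,'}{\phi'}$, with disjoint contexts, is $\fic{\vec x,\vec x\,'}{\phi\wedge\phi'}$. The equalizer of two arrows $\vec t,\vec t\,'$ out of $\fic{\vec y}{\psi}$ is $\fic{\vec y}{\psi\wedge\vec t=\vec t\,'}$. The universal properties hold because a conjunction follows from a premiss exactly when each conjunct does. The functor $F_M$ preserves these limits because it interprets contexts by products, conjunctions by intersections and equations by equalizers.

Let $G$ interpret a sort $A$ by $\fic{x^A}{\top}$, a function symbol $f$ by the arrow given by the term $f(\vec x)$, and a relation symbol $P$ by the monomorphism $\vec x:\fic{\vec x}{P(\vec x)}\to\fic{\vec x}{\top}$. Then (a) holds by the definition of $F_M$.

For a sieve $R$ on $\fic{\vec x}{\phi}$, let $\sigma_R$ be
\[
\phi\ \vdash_{\vec x}\ \bigvee\,(\exists\vec y)(\psi\wedge\vec x=\vec t\,),
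\]
with one disjunct for each list $\vec t:\fic{\vec y}{\psi}\to\fic{\vec x}{\phi}$ giving an arrow of $R$, where $\vec y$ is taken disjoint from $\vec x$. In $M$, this disjunct defines the image of $F_M(\vec t\,)$, which proves (b).
\end{proof}

\section{The characterization theorem}

\begin{theorem}[Caramello]\label{main}
Let $\cS$ be an isomorphism-closed class of $\Sigma$-structures in toposes. There is a geometric theory over $\Sigma$ whose models in toposes are exactly the members of $\cS$ if and only if both of the following hold:

{\rm (i)} if $f:\mathcal F\to\E$ is a geometric morphism and $M\in\cS$ is a structure in $\E$, then $f^*M\in\cS$;

{\rm (ii)} if $(f_i:\E_i\to\E)_{i\in I}$ is jointly surjective, with $I$ a set, and $M$ is a $\Sigma$-structure in $\E$ with $f_i^*M\in\cS$ for all $i$, then $M\in\cS$.
\end{theorem}

\begin{proof}
Inverse image functors preserve finite limits, images and unions, and hence the interpretations of geometric formulae. A sequent $\phi\vdash_{\vec x}\psi$ holds when the inclusion of $\den{\vec x\,.\,\phi\wedge\psi}$ in $\den{\vec x\,.\,\phi}$ is invertible. This is preserved by inverse images and reflected by jointly surjective families, so (i) and (ii) are necessary.

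Conversely, assume (i) and (ii). With the notation of Lemma \ref{horn}, put
\[
J=\{R\mid\sigma_R\text{ holds in every member of }\cS\},\qquad
\T=\{\sigma_R\mid R\in J\}.
\]
Every member of $\cS$ is a model of $\T$. We must show that every model of $\T$ is in $\cS$.

By (b), $J$ consists of the sieves which become epimorphic under $F_M$ for all $M\in\cS$. It is therefore a Grothendieck topology. Indeed, a maximal sieve contains an identity. If $R\in J$, then $v^*R$ contains the pullbacks along $v$ of the arrows of $R$, and $F_M$ preserves these pullbacks, so $v^*R\in J$. If $R\in J$ and $u^*R'\in J$ for all $u\in R$, then $R'$ contains the composites $uw$ with $u\in R$ and $w\in u^*R'$, so $R'\in J$.

Let $U=\as\yo(G)$, a $\Sigma$-structure in $\Sh(\C,J)$. For any model $N$ of $\T$, (b) and Theorem \ref{ext} give a geometric morphism $p_N$ to $\Sh(\C,J)$ with $p_N^*\as\yo\cong F_N$, and then $p_N^*U\cong N$ by (a). By (i), it is thus enough to prove that $U\in\cS$.

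For each sieve $R\notin J$, choose $M_R\in\cS$ in which $\sigma_R$ fails, and write $p_R$ for $p_{M_R}$. These morphisms are indexed by a set, and $p_R^*U\cong M_R\in\cS$. By (ii), it remains only to check that the functors $p_R^*$ are jointly faithful.

Let $\alpha,\beta:A\to B$ be different arrows of sheaves. Choose an element $e:\yo c\to A$ with $\alpha e\neq\beta e$, and form in $[\C^{\rm op},\Set]$ the equalizer
\[
R\ \overset{m}{\rightarrowtail}\ \yo c\ \underset{\beta e}{\overset{\alpha e}{\rightrightarrows}}\ B .
\]
This is a sieve on $c$, and $R\notin J$ because $B$ is a sheaf. We claim that $p_R^*\alpha\neq p_R^*\beta$. Otherwise the inverse image functor $L=p_R^*\as$ identifies $\alpha e$ and $\beta e$, since $\as$ is isomorphic to the identity on sheaves. As $L$ preserves equalizers, $Lm$ is then invertible. Now the arrows $\yo u$, for $u\in R$, factor as an epimorphic family onto $R$ followed by $m$. Hence $L\yo\cong F_{M_R}$ sends $R$ to an epimorphic family. By (b), $M_R$ satisfies $\sigma_R$, contrary to its choice.
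\end{proof}

\begin{remark}
The construction of $\T$, $U$ and the $p_R$ uses neither (i) nor (ii), and each hypothesis is applied just once. So for an arbitrary class $\cS$, every model of the geometric sequents true in $\cS$ is reached from $\cS$ by one descent as in (ii), followed by one inverse image.
\end{remark}

\section{Applications}

The consequences drawn in \cite[Section 4]{Char} follow by essentially the arguments given there. The first assertion below is Moerdijk's conjecture, and the second is Caramello's strengthening of his finitary theorem.

\begin{corollary}
An infinitary first-order theory $\T_0$ has the same models in toposes as some geometric theory if and only if its models are preserved by all inverse image functors and reflected by those of surjections. If these conditions hold and $\T_0$ is finitary, the geometric theory can be taken to be coherent.
\end{corollary}

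\begin{proof}
For the first assertion, we need only show that reflection along single surjections gives (ii). Suppose that $(f_i:\E_i\to\E)_{i\in I}$ is jointly surjective and that every $f_i^*M$ is a model of $\T_0$. The product category $\prod_i\E_i$ is a topos, and $(f_i^*)_i:\E\to\prod_i\E_i$ is the inverse image of a surjection. Formulae are interpreted coordinatewise in the product, so $(f_i^*M)_i$ is a model of $\T_0$. Hence so is $M$.

Now let $\T_0$ be finitary, and let $\T$ be the theory constructed above from its class of models. Each axiom $\sigma_R$ of $\T$ has a Horn premiss and finitary disjuncts, and holds in all models of $\T_0$ in $\Set$. By the classical compactness and completeness theorems, $\T_0$ classically proves a sequent $\sigma_R'$ obtained by keeping finitely many of the disjuncts. This sequent is coherent and implies $\sigma_R$, so it suffices to show that it holds in every model $M$ of $\T_0$ in a topos $\E$. By Barr's theorem \cite[IX.9]{MM}, there is a surjection $q:\mathcal B\to\E$ with $\mathcal B$ a Boolean topos. The structure $q^*M$ is a model of $\T_0$, and it satisfies $\sigma_R'$ because classical logic is sound in $\mathcal B$. Since $q$ is surjective, $M$ satisfies $\sigma_R'$ too.
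\end{proof}

\end{document}
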